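\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proof}{{\noindent {\bfseries Proof:}\quad }}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}
\title{Line modules, Hopf-Galois extensions\\ and the law of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beggs and Brzezi\'nski showed that line modules over an algebra $A$ correspond both to autoequivalences of its module category and to Hopf-Galois extensions of $A$ by the group algebra of $\Z$. We give a short self-contained proof. Any invertible bimodule can be placed in an algebra of operators, where it is invertible for the product of subspaces, and its integer powers then make up the extension. Applied to the product of two extensions, the same observation shows that an extension is determined by its part of degree one. No associativity or coherence condition has to be checked.
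\end{abstract}

\section{Introduction}
This paper is concerned with the noncommutative version of the passage between line bundles and principal circle bundles. In \cite[Theorem~7.3]{BB}, Beggs and Brzezi\'nski put three kinds of object attached to an algebra $A$ in 1-1 correspondence: autoequivalences of the category of left $A$-modules, left line modules, and Hopf-Galois $\C\Z$ extensions of $A$. They take the link between the first two from Morita theory \cite{Bass}. The main labour is in making an algebra out of the tensor powers of a line module $L$ and of its dual. The product is defined by contractions, and its associativity is proved by separating five cases and then using induction.

We shall instead put $L$ inside an algebra which is already associative. The $A$-sub-bimodules of an algebra containing $A$ form a monoid, and for an invertible element $P$ of a monoid the law $P^mP^n=P^{m+n}$ holds for all integers $m,n$. This law is exactly the Hopf-Galois condition for $\bigoplus_n P^n$. The key step is Proposition~\ref{key} in Section~\ref{secline}: for a faithful module $V$, \emph{any} isomorphism $L\otimes_A V\cong V$ realises $L$ as such a $P$, made of operators on $V$. In Section~\ref{secgraded} we use this twice. One choice of $V$ gives the existence of the graded algebra, and another gives its uniqueness. Section~\ref{secauto} deals with autoequivalences, and the pieces are put together in Theorem~\ref{main}, which includes the fact that the constructions are mutually inverse. The closing Section~\ref{secpic} is an application, where a third choice of $V$ gives one extension containing every line module.

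The closest earlier construction is the representation of a $C^*$-algebraic equivalence bimodule on a two-sided Fock module; see \cite{Pimsner,AEE} for the algebras concerned and \cite[Section~3.1]{ADL} for the formulae. Our first choice of $V$ is borrowed from there. In that construction the creation and annihilation operators are written out according to the sign of the degree, and their relations rest on the compatibility of two inner products. Here no compatibility is assumed or verified. Its place is taken by the fact that a left inverse and a right inverse in a monoid agree. This, and the use of the same statement for uniqueness, are the simplifications we offer.

There are also algebraic routes to the theorem. One can develop the obstruction theory of factor systems (see \cite{NVO}, and \cite[Section~2]{HW} for a recent account) and use the vanishing of $H^2$ and $H^3$ for the group $\Z$. One can construct a Toeplitz ring and pass to its Cuntz-Pimsner quotient \cite{CO}. One can also obtain a graded ring from an autoequivalence as in \cite{AZ}, or from a $\Z$-algebra with a shift automorphism as in \cite[Section~3]{Sierra}, after which the Galois condition and uniqueness remain to be proved. None of these theories is used below.

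The supporting arguments are classical, and are written out so that the proof is complete. The group of invertible sub-bimodules appears in \cite{Miyashita}, and the sum of the powers of one of them is a generalised Rees ring \cite{NVO}. Proposition~\ref{inside} and the injectivity step in Proposition~\ref{unique} are standard calculations for strongly graded rings \cite{Dade}. Proposition~\ref{watts} is the argument of Eilenberg and Watts \cite{Eilenberg,Watts}, and Proposition~\ref{galois} is due to Ulbrich \cite{Ulbrich}.

\section{Prerequisites}
Algebras are associative and unital over $\C$, and scalars act in the same way on both sides of a bimodule. Correspondingly, functors on the category ${}_A\mathbb{M}$ of left $A$-modules are $\C$-linear. Any commutative ground ring would serve equally well.

For an $A$-bimodule $L$, let $L^\circ$ be the space of left module maps $L\to A$, with actions $(a\alpha b)(x)=\alpha(xa)\,b$. To say that $L$ is finitely generated projective on the left is to say that it has a finite dual basis $x_i\in L$, $\alpha_i\in L^\circ$, meaning that $x=\sum_i\alpha_i(x)\,x_i$ for all $x\in L$.

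\begin{defin} {\rm\cite{BB}}
An $A$-bimodule $L$ is a \emph{left line module} if it has a finite dual basis and both of the standard bimodule maps
\begin{align*}
\ev&:L\otimes_A L^\circ\to A\ , & x\otimes\alpha&\mapsto\alpha(x)\ ,\\
\coev&:A\to L^\circ\otimes_A L\ , & a&\mapsto \textstyle\sum_i a\alpha_i\otimes x_i
\end{align*}
are bijective.
\end{defin}

We call a bimodule $L$ \emph{invertible} if there are a bimodule $K$ and bimodule isomorphisms $K\otimes_A L\cong A\cong L\otimes_A K$. No relation between the two isomorphisms is required. A left line module is invertible, with $K=L^\circ$.

A comodule algebra over the group algebra $\C\Z$, whose basis we write as $\underline{n}$, is the same thing as a graded algebra $C=\bigoplus_{n\in\Z}C_n$. The coaction sends $c\in C_n$ to $c\otimes\underline{n}$, and its invariants are $C_0$.

\begin{defin}
Let $C$ be a $\Z$-graded algebra with $C_0=A$. It is a \emph{Hopf-Galois $\C\Z$ extension} of $A$ if the map
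\[
\mathrm{can}:C\otimes_A C\to C\otimes\C\Z\ ,\qquad c'\otimes c\mapsto c'c\otimes\underline{n}\quad(c\in C_n)
\]
is bijective. It is \emph{strongly graded} if $C_mC_n=C_{m+n}$ for all $m,n\in\Z$.
\end{defin}

Here, as everywhere below, the product of two subspaces is the span of the products of their elements. An isomorphism of extensions is an isomorphism of graded algebras which is the identity on $A$.

\section{Line modules inside an algebra}\label{secline}
Let $R$ be an algebra containing $A$ as a unital subalgebra. The $A$-sub-bimodules of $R$ form a monoid under the product of subspaces, with identity $A$. We write $\Inv(R)$ for the group of units of this monoid.

\begin{propos}\label{inside}
Let $P\in\Inv(R)$.

\noindent a)\quad The product $M\otimes_A P\to MP$ is bijective for every sub-bimodule $M$ of $R$, and so is $P\otimes_A M\to PM$. In particular $R\otimes_A P\to R$ and $P\otimes_A R\to R$ are bijective.

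\noindent b)\quad $P$ is a left line module. Its dual can be identified with $P^{-1}$ in such a way that $\ev$ and $\coev^{-1}$ are given by the product of $R$.
\end{propos}
\proof Write $1=\sum_i y_ix_i$ with $y_i\in P^{-1}$ and $x_i\in P$.

(a) The inverse of $M\otimes_A P\to MP$ is $z\mapsto\sum_i zy_i\otimes x_i$. Indeed $zy_i\in MPP^{-1}=M$ and $\sum_i zy_ix_i=z$, while $\sum_i mxy_i\otimes x_i=m\otimes x$ for $m\in M$ and $x\in P$, because $xy_i\in A$. The other side follows by passing to opposite algebras. Finally $RP\supset RP^{-1}P=R$, and similarly $PR=R$.

(b) Send $y\in P^{-1}$ to the functional $x\mapsto xy$. This is a bimodule map $P^{-1}\to P^\circ$. Its inverse is $\alpha\mapsto\sum_i y_i\,\alpha(x_i)$, since
\[
\textstyle\sum_i y_i\,(x_iy)=y\ ,\qquad x\sum_i y_i\,\alpha(x_i)=\alpha\big(\sum_i xy_ix_i\big)=\alpha(x)\ .
\]
The equation $x=\sum_i(xy_i)\,x_i$ now says that $x_i,y_i$ is a dual basis. The map $\ev$ is the product $P\otimes_A P^{-1}\to A$, and $\coev$ followed by the product $P^{-1}\otimes_A P\to A$ is the identity. Both products are bijective by (a).\quad$\square$

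\medskip The next result is our source of elements of $\Inv(R)$. Let $S$ be an algebra, and let $V$ be an $A$-$S$-bimodule on which $A$ acts faithfully. Then $A$ is a subalgebra of the algebra $R=\End_S(V)$ of right $S$-module maps.

\begin{propos}\label{key}
Suppose that $L$ is an invertible $A$-bimodule and that $\theta:L\otimes_A V\to V$ is an isomorphism of $A$-$S$-bimodules. Then
\[
j:L\to R\ ,\qquad j(x)(v)=\theta(x\otimes v)
\]
is an injective $A$-bimodule map, and $j(L)\in\Inv(R)$.
\end{propos}
\proof The map $j$ is a bimodule map as $\theta(axb\otimes v)=a\,\theta(x\otimes bv)$. Take an inverse $K$ of $L$ and a bimodule isomorphism $\mu:K\otimes_A L\to A$. Let $\theta'$ be the $A$-$S$-bimodule isomorphism
\[
K\otimes_A V\xrightarrow{\ \id\otimes\theta^{-1}\ }K\otimes_A L\otimes_A V\xrightarrow{\ \mu\otimes\id\ }V\ ,
\]
and define $j':K\to R$ from $\theta'$ as $j$ was defined from $\theta$. By construction
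\begin{equation}\label{cancel}
j'(y)\,j(x)=\mu(y\otimes x)\qquad(y\in K,\ x\in L)\ ,
\end{equation}
so $P=j(L)$ and $Q=j'(K)$ satisfy $QP=A$. But the pair $(K,\theta')$ obeys the same hypotheses as $(L,\theta)$. Repeating the step therefore gives a sub-bimodule $P'$ with $P'Q=A$. Then $P'=P'QP=P$, and so $P\in\Inv(R)$.

If $\iota:\ker j\to L$ is the inclusion, then $\id_K\otimes\iota=0$ by (\ref{cancel}) and the injectivity of $\mu$. Tensoring on the left with $L$ and using $L\otimes_A K\cong A$ gives $\iota=0$.\quad$\square$

\section{Autoequivalences}\label{secauto}
The following is all that we need to know about the category ${}_A\mathbb{M}$.

\begin{propos}\label{watts}
The assignment $L\mapsto L\otimes_A-$ is a bijection from isomorphism classes of invertible bimodules to natural isomorphism classes of autoequivalences of ${}_A\mathbb{M}$.
\end{propos}
\proof For an element $m$ of a left module $M$, let $r_m:A\to M$ be the map $a\mapsto am$. Any functor $F:{}_A\mathbb{M}\to{}_A\mathbb{M}$ gives a bimodule $F(A)$, with $xa=F(r_a)(x)$. Isomorphic functors give isomorphic bimodules, and $L\otimes_A-$ gives back $L$. Thus two bimodules are isomorphic if and only if their tensor functors are. In particular, $K$ is an inverse of $L$ if and only if $K\otimes_A-$ is a quasi-inverse of $L\otimes_A-$.

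It remains to see that every autoequivalence $F$ (and so also its quasi-inverse) is isomorphic to a tensor functor. Consider
\[
F(A)\otimes_A M\to F(M)\ ,\qquad x\otimes m\mapsto F(r_m)(x)\ .
\]
This is well defined as $r_{am}=r_m\circ r_a$, natural as $r_{f(m)}=f\circ r_m$, and bijective for $M=A$. Both sides preserve direct sums and cokernels, and every module is the cokernel of a map between free modules. Hence it is bijective for all $M$.\quad$\square$

\section{The $\Z$-graded algebra}\label{secgraded}
A graded algebra $C$ with $C_0=A$ is strongly graded precisely when $n\mapsto C_n$ is a homomorphism from $\Z$ to $\Inv(C)$, that is, when $C_1\in\Inv(C)$ and $C_n=(C_1)^n$ for all $n\in\Z$. In this case $C_1$ is a left line module by Proposition~\ref{inside}. We show that every invertible bimodule occurs as $C_1$, and that $C_1$ determines $C$.

\begin{propos}\label{exist}
For every invertible bimodule $L$ there is a strongly graded algebra $C$ with $C_0=A$ and $C_1\cong L$. In particular, $L$ is a left line module.
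\end{propos}
\proof Take an inverse $K$ of $L$, and form the left module
\[
V=\cdots\oplus(K\otimes_A K)\oplus K\oplus A\oplus L\oplus(L\otimes_A L)\oplus\cdots\ .
\]
It is faithful, as it contains $A$. Up to isomorphism, $L\otimes_A-$ takes each summand to the next, so $L\otimes_A V\cong V$. Proposition~\ref{key} with $S=\C$ gives $P\in\Inv(R)$ isomorphic to $L$, where $R=\End_\C(V)$. With $t$ a central variable, put
\[
C=\bigoplus_{n\in\Z}P^n\,t^n\ \subset\ R[t,t^{-1}]\ .
\]
As $P^0=A$ and $P^mP^n=P^{m+n}$, this is a strongly graded subalgebra of the required form.\quad$\square$

\begin{propos}\label{unique}
Let $C$ and $C'$ be strongly graded algebras with $C_0=C'_0=A$. Every bimodule isomorphism $\phi:C_1\to C_1'$ extends to an isomorphism of graded algebras $C\to C'$ which is the identity on $A$.
\end{propos}
\proof Take $V=S=C\times C'$, with $A$ embedded diagonally, so that $\End_S(V)$ is $S$ acting by left multiplication. By Proposition~\ref{inside}(a),
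\[
C_1\otimes_A V\to V\ ,\qquad x\otimes(c,c')\mapsto(xc,\phi(x)c')
\]
is an isomorphism of $A$-$S$-bimodules. Proposition~\ref{key} then shows that the graph $P=\{(x,\phi(x)):x\in C_1\}$ lies in $\Inv(S)$.

The projection $\pi:S\to C$ is an algebra map which is the identity on $A$, so it induces a group homomorphism $\Inv(S)\to\Inv(C)$. Hence $\pi(P^n)=(C_1)^n=C_n$ for all $n\in\Z$. If $z\in P^n$ and $\pi(z)=0$, then $zP^{-n}\subset A\cap\ker\pi=0$, so $z\in zP^{-n}P^n=0$. Thus $P^n$ projects bijectively onto $C_n$, and likewise onto $C_n'$. This makes $P^n$ the graph of a linear bijection $C_n\to C'_n$, which is $\id_A$ for $n=0$ and $\phi$ for $n=1$. Together these bijections preserve products, because $P^mP^n=P^{m+n}$.\quad$\square$

\section{Hopf-Galois extensions}
It only remains to translate the Galois condition into the language of Section~\ref{secgraded}.

\begin{propos}\label{galois}
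A graded algebra $C$ with $C_0=A$ is a Hopf-Galois extension of $A$ if and only if it is strongly graded.
\end{propos}
\proof The map $\mathrm{can}$ is the direct sum over $n$ of the products $C\otimes_A C_n\to C$. If these are onto, then taking the part of degree $m+n$ gives $C_mC_n=C_{m+n}$. Conversely, if $C$ is strongly graded then each $C_n$ lies in $\Inv(C)$, and the products are bijective by Proposition~\ref{inside}(a).\quad$\square$

\begin{theorem}\label{main}
For any algebra $A$, the following are in bijection:

\noindent a)\quad autoequivalences of ${}_A\mathbb{M}$, up to natural isomorphism;

\noindent b)\quad left line modules over $A$, up to bimodule isomorphism;

\noindent c)\quad Hopf-Galois $\C\Z$ extensions of $A$, up to isomorphism of extensions.

\noindent A line module $L$ corresponds to the functor $L\otimes_A-$, and an extension $C$ corresponds to the line module $C_1$.
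\end{theorem}
\proof ($a\Leftrightarrow b$)\quad Left line modules are invertible, and invertible bimodules are left line modules by Proposition~\ref{exist}. Now apply Proposition~\ref{watts}.

($b\Leftrightarrow c$)\quad By Proposition~\ref{galois}, the extensions in (c) are the strongly graded algebras with $C_0=A$. The map $C\mapsto C_1$ takes values in (b) by Proposition~\ref{inside}. On isomorphism classes it is surjective by Proposition~\ref{exist} and injective by Proposition~\ref{unique}.\quad$\square$

\medskip The reader may wish to compare the extension $C$ having $C_1=L$ with the tensor algebra $T_\Z(L)$ of \cite[Section~6]{BB}. By Proposition~\ref{inside}, multiplication identifies the $n$th tensor powers of $L$ and $L^\circ$ with $C_n$ and $C_{-n}$, and adjacent factors from $L$ and $L^\circ$ multiply by $\ev$ or $\coev^{-1}$. Two tensors are therefore multiplied by placing them side by side and contracting from the junction outwards. This is the rule which defines $T_\Z(L)$. So the correspondence is the same as that of \cite{BB}, and the associativity of $T_\Z(L)$ for a line module $L$ comes out as a consequence.

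\section{The Picard group}\label{secpic}
As line modules are finitely generated, their isomorphism classes form a set, which is the group $\Pic(A)$ under $\otimes_A$. Beggs and Brzezi\'nski ask whether a single Hopf-Galois extension can contain all line modules. If the grading group may be chosen freely, Proposition~\ref{key} gives a direct construction.

\begin{cor}
There are a group $G$ and a Hopf-Galois $\C G$ extension of $A$ such that every left line module over $A$ is isomorphic to one of its homogeneous parts.
\end{cor}
\proof Let $V$ be the direct sum of one representative of each class in $\Pic(A)$, and put $R=\End_\C(V)$. The module $V$ is faithful, and $L\otimes_A V\cong V$ for every line module $L$, since $L\otimes_A-$ permutes the classes. By Proposition~\ref{key}, every line module is isomorphic to an element of $G=\Inv(R)$. In the group algebra $R[G]$, with basis elements $\underline{P}$, the subalgebra $\bigoplus_{P\in G}P\,\underline{P}$ is strongly $G$-graded. The proof of Proposition~\ref{galois} applies unchanged to any group.\quad$\square$

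\medskip This does not decide whether $G$ can be taken to be $\Pic(A)$ itself, with each class as its own degree, which is the form of the question in \cite[Section~8]{BB}. That is governed by an obstruction in third group cohomology, for which see \cite[Section~2]{HW}.

\end{document}
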